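\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\To}{T^{\circ}}
\newcommand{\E}{\mathcal{E}}

\title{Bridge number two and the Berge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Berge conjecture predicts that the dual knot of a lens space surgery on a knot in $S^3$ has at most one bridge with respect to the Heegaard torus. We prove the conjecture for knots whose dual has at most two bridges, and likewise its analogue for hyperbolic knots in $S^1\times S^2$. Two-bridge knots account for the asymmetric counterexamples of Dunfield, Hoffman and Licata to the generalised conjecture for knots in lens spaces, so this mechanism cannot operate in $S^3$ or $S^1\times S^2$. Both results follow from one theorem: a hyperbolic two-bridge knot of rational genus less than $1/2$ in a lens space has tunnel number one.
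\end{abstract}

\section{Introduction}

All manifolds are oriented, and a \emph{lens space} has finite non-trivial fundamental group. A knot in a lens space is a \emph{$(1,b)$-knot} if it can be isotoped to meet each solid torus of a genus one Heegaard splitting in $b$ simultaneously boundary-parallel arcs. A knot has \emph{tunnel number one} if its exterior has a Heegaard splitting of genus two. Every $(1,1)$-knot has this property.

A knot is \emph{doubly primitive} if it lies on a genus two Heegaard surface and is primitive in both handlebodies. Berge \cite{Be} showed that these are exactly the knots with an integral lens space surgery whose dual knot, the core of the surgery solid torus, is a $(1,1)$-knot.

\begin{conjecture}[Berge]\label{conj}
A knot in $S^3$ with a lens space surgery is doubly primitive.
\end{conjecture}

The conjecture holds for non-hyperbolic knots \cite{Mo,BL}. Greene \cite{Gr} proved that doubly primitive knots account for all the lens spaces which arise by integral surgery, and Li, Moriah and Pinsky \cite{LMP} proved the conjecture for knots of tunnel number one. It is also known when the slope $p$ and the genus $g$ satisfy $p\geq 4g-1$ \cite{Ba}, and when $g\le 5$ \cite{SS}.

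Boileau, Boyer, Cebanu and Walsh were led by their study of commensurable knots to ask the same question for primitive knots in lens spaces \cite[Problem 1.9]{BBCW}. There the answer is negative. Dunfield, Hoffman and Licata \cite{DHL} found $22$ asymmetric hyperbolic manifolds of Heegaard genus three with two lens space fillings. Baker, Hoffman and Licata \cite{BHL} showed that all $22$ are exteriors of $(1,2)$-knots, and built infinite families of the same kind. They also characterised the framed knots whose surgery duals are $(1,2)$-knots as those with a \emph{longitudinally jointly primitive} presentation. Such knots are therefore natural candidates for counterexamples to Conjecture \ref{conj}. We show that they contain none.

\begin{theorem}\label{thm:S3}
Let $K\subset S^3$ have a lens space surgery whose dual is a $(1,2)$-knot. Then $K$ is doubly primitive. In particular, every longitudinally jointly primitive knot in $S^3$ is doubly primitive.
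\end{theorem}

Greene \cite{Gr} and Baker, Buck and Lecuona \cite{BBL} conjectured the analogue of Conjecture \ref{conj} in $S^1\times S^2$, and the same statement holds there.

\begin{theorem}\label{thm:S1S2}
Let $K\subset S^1\times S^2$ be a hyperbolic knot with a lens space surgery whose dual is a $(1,2)$-knot. Then $K$ is doubly primitive.
\end{theorem}

Neither theorem assumes anything about the genus, the slope or the symmetries of $K$. Both come from a result in which surgery does not appear. A \emph{rational Seifert surface of degree $p$} for a knot is an oriented surface without closed components, properly embedded in the exterior, whose boundary consists of coherently oriented parallel essential curves meeting the meridian in a total of $p>0$ points.

\begin{theorem}\label{thm:main}
Let $K$ be a hyperbolic $(1,2)$-knot in a lens space. If $K$ has a rational Seifert surface $F$ of degree $p$ with $-\chi(F)<p$, then $K$ has tunnel number one.
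\end{theorem}

The inequality says that the rational genus of $K$, in the sense of \cite{CG}, is less than $1/2$. The examples of \cite{DHL,BHL} show that it cannot be omitted. For a surface of genus $g$ with connected boundary it reads $p\geq 2g$. The closest earlier result is Baker's theorem \cite{Ba}, which allows any number of bridges but requires $p\geq 4g-1$. The advantage of the bound $p\ge 2g$ is that every lens space surgery on a hyperbolic knot in $S^3$ satisfies it.

Theorem \ref{thm:main} also applies to the free symmetries left open in \cite{BBCW}.

\begin{corollary}\label{cor:free}
Let $K\subset S^3$ be a hyperbolic knot of genus $g$ which is invariant under a free action of a cyclic group of order $p\geq 2g$. If the quotient knot is a $(1,2)$-knot, then it has tunnel number one and $K$ is strongly invertible.
\end{corollary}

We do not prove Conjecture \ref{conj} in full: the argument uses throughout that the Heegaard torus meets the knot in four points, and duals with three or more bridges are not covered.

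We study the intersection of $F$ with the Heegaard torus, using Scharlemann faces as in \cite{CGLS,GL,Ba}. Baker's hypothesis forces faces with two or three sides, whereas ours gives no bound on the size of a face. Instead we write $p+\chi(F)$ as a sum $\Psi_b+\Psi_w$ of two integers, one for each solid torus, which change slowly when $F$ is isotoped. We show that they cannot both be large, so the larger one stays large while $F$ is pushed towards a bridge disc on the other side. At the end of this isotopy we find an unknotting tunnel. Our use of the faces adjacent to Scharlemann faces is modelled on the two-cornered cycles of \cite{Ho,LOT}.

The integers $\Psi_b,\Psi_w$ are defined in \S\ref{sec:pos}, and \S\ref{sec:sch} describes the Scharlemann faces in one solid torus. In \S\ref{sec:both} we compare the two sides. Theorem \ref{thm:main} is proved in \S\ref{sec:proof}, and the remaining results are deduced in \S\ref{sec:app}.

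\section{Positions, faces and moves}\label{sec:pos}

Until the end of \S\ref{sec:proof}, $K\subset L$ and $F$ are as in Theorem \ref{thm:main}, $M$ is the exterior of $K$, and \emph{we assume that $K$ does not have tunnel number one}. In particular $K$ is not a $(1,1)$-knot. After compressing $F$, discarding closed components and taking parallel copies, we may suppose that $F$ is incompressible and that
$$c:=p+\chi(F)\geq 100.$$
As $M$ is hyperbolic and $L\neq S^3$, the knot $K$ does not lie in a ball, and a ball which meets $K$ in a single arc meets it in an unknotted arc.

Let $L=V_b\cup_T V_w$ be the given splitting into a \emph{black} and a \emph{white} solid torus. The neighbourhood of $K$ meets $T$ in four discs, the \emph{vertices}, numbered $0,1,2,3$ along $K$. Let $a_i$ be the arc of $K$ from vertex $i$ to vertex $i+1$ (mod $4$), with $a_1,a_3$ black and $a_0,a_2$ white. The annulus of $\partial M$ around $a_i$ is its \emph{tube}. Put $\To=T\cap M$.

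A disc properly embedded in $V_b\cap M$ or $V_w\cap M$ is \emph{coherent of length $n\geq1$ on $a_i$} if its boundary runs $n$ times along the tube of $a_i$, always in the same direction, and misses the other tube. The arcs of its boundary in $\To$ are its \emph{edges}. A \emph{bridge disc} is a coherent disc of length one. A disc is \emph{trivial} if it is a bridge disc or a compressing disc for $\To$.

\begin{lemma}\label{lem:irr}
A black trivial disc and a white trivial disc cannot be disjoint.
\end{lemma}

\begin{proof}
Suppose first that both are bridge discs. Their arcs of $K$ share one vertex, so pushing $T$ across either disc gives the same twice-punctured torus, up to isotopy. One description shows that its black arc is boundary-parallel, and the other shows that its white arc is. So $K$ is a $(1,1)$-knot.

Suppose next that the black disc is a compressing disc and the white one is a bridge disc. The edge of the latter joins $a_1$ to $a_3$, so this edge and both arcs lie in a ball obtained by cutting $V_b$ along the black disc. Pushing the white arc across its bridge disc gives a single arc in this ball. It is unknotted, so again $K$ is a $(1,1)$-knot.

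Finally suppose that both are compressing discs. If one boundary encloses exactly two vertices, it encloses the edge of a bridge disc and we are in the previous case. The boundaries are not both essential in $T$, since $L\ne S^1\times S^2$. So one of them encloses all four vertices, and then $K$ lies in a ball.
\end{proof}

A \emph{position} is a surface isotopic to $F$, still denoted $F$, which is transverse to $\To$, meets the boundary of each vertex in exactly $p$ points, and has no intersection circle bounding a disc in $\To$. The arcs of $F\cap\To$ are \emph{edges}. With a suitable orientation of $F\cap\To$, each edge runs from an odd vertex to an even one. Let $n_{ij}$ be the number of \emph{$ij$-edges}, those joining vertices $i$ and $j$. Then
$$n_{12}=n_{03},\qquad n_{23}=n_{01},\qquad n_{12}+n_{23}=p.$$
The components of $F$ cut along $\To$ are the black and white \emph{faces}, and their arcs on the tubes are \emph{corners}. A disc face is \emph{mixed} if it has corners on two tubes. Any other disc face is \emph{cornerless}, or a \emph{monogon}, or a \emph{Scharlemann face}, according as it has no, one, or more corners. Monogons and Scharlemann faces are coherent discs.

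A position is \emph{clean} if it has no cornerless disc faces and no monogons. It is \emph{admissible} if it has no cornerless disc faces and at most two monogons. In an admissible position no circle of $F\cap\To$ bounds a disc in $F$, so the faces are incompressible.

The next lemma is the usual sweepout argument \cite{Ga3,RS}.

\begin{lemma}\label{lem:clean}
There is a clean position.
\end{lemma}

\begin{proof}
Make $\partial F$ transverse to the meridians, and sweep $\To$ generically across $M$ from a spine of the black tangle to a spine of the white one. Label a regular level with a colour if some component of its intersection with $F$ is the part in $\To$ of the boundary of a trivial disc of that colour. The first levels have black monogons and the last have white monogons. The curves on the two sides of a single tangency can be made disjoint in $\To$. So by Lemma \ref{lem:irr} the two labels cannot occur on the same or on adjacent intervals of regular levels, and some level is unlabelled. Remove its inessential circles by an isotopy.
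\end{proof}

\begin{lemma}\label{lem:mono}
In an admissible position, an edge $e$ which is isotopic in $\To$ to the edge of a bridge disc lies on a monogon.
\end{lemma}

\begin{proof}
Put the edge of the bridge disc next to $e$. The boundary of this disc has algebraic intersection number zero with $F$, so its arc on the tube can be isotoped off $\partial F$ with its ends fixed. Hence a corner of $F$ joins the two ends of $e$, and the resulting closed curve is null-homotopic in $M$. It bounds a disc in $F$, which is a monogon.
\end{proof}

Let $s_b$ be the number of black disc faces which are not mixed, and $x_b$ the sum of the Euler characteristics of all the other black faces. Define $s_w$ and $x_w$ similarly, and set
$$\Psi_b=s_b+x_w-n_{12},\qquad \Psi_w=s_w+x_b-n_{23}.$$
There are $2p$ edges, so the Euler characteristics of the faces add up to $\chi(F)+2p$. Thus in every position
\begin{equation}\label{eq:sum}
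\Psi_b+\Psi_w=c.
\end{equation}

\begin{lemma}\label{lem:count}
We have $s_b\geq\Psi_b$. For any set $\E$ of $12$-edges, at least $\Psi_b+|\E|-s_b$ mixed white discs have all their $12$-edges in $\E$.
\end{lemma}

\begin{proof}
There are at least $x_w$ mixed white discs, and each has a $12$-edge. So $x_w\le n_{12}$. At most $n_{12}-|\E|$ of them have a $12$-edge outside $\E$.
\end{proof}

Consider an admissible position and a disc $\Delta\subset V_b\cap M$ bounded by an arc in a black face and an arc $\zeta\subset\To$, and otherwise disjoint from $F$. Assume that $\zeta$ does not form a bigon with $F\cap\To$. Pushing $F$ across $\Delta$ is a \emph{black move}. It cuts a black face along an arc, attaches a band to the white faces, and changes $F\cap\To$ by a band sum along $\zeta$. An inessential circle appears only when $\zeta$ joins two parallel circles. In that case the face is a boundary-parallel annulus and we push all of it across $\To$, which affects no disc face and none of our counts. \emph{White moves} are defined in the same way. The following properties are immediate.
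\begin{itemize}
\item A move creates at most two trivial faces, and they have the colour of the move.
\item A move changes $\Psi_b$ and $\Psi_w$ by at most $4$.
\item The new surface can be taken disjoint from the old one, by performing the move on a parallel copy of $F$ lying on the side of $\Delta$.
\end{itemize}

A bridge disc $\varepsilon$ gives rise to moves as follows. Twist $\varepsilon$ near a vertex so that it misses $\partial F$, remove all bigons between its edge and $F\cap\To$, and modify its interior so that $\varepsilon\cap F$ has no closed curves. If $\varepsilon$ still meets $F$, an outermost subdisc disjoint from $\partial M$ defines a move which decreases $|\partial\varepsilon\cap F|$. If $\varepsilon$ misses $F$, it defines a move which turns an adjacent corner into a monogon. We call these \emph{moves along $\varepsilon$}. Finitely many of them produce a trivial face.

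\section{Scharlemann faces}\label{sec:sch}

The results of this section are stated for black discs on $a_1$. They hold for the other three arcs after relabelling. We begin with a form of Scharlemann's observation.

\begin{lemma}\label{lem:lens}
Let $D$ be a coherent disc of length $n\geq2$ on $a_1$, and let $\gamma\subset\To$ be a simple closed curve, essential in $T$, which misses $D$. Then $\gamma$ is not a meridian of $V_b$, and it generates the fundamental group of the solid torus $V_b\setminus N(a_1\cup D)$. No coherent disc of length at least two on $a_3$ misses $D\cup\gamma$.

In particular, the edges of a coherent disc of length at least two do not lie, together with their vertices, in a disc of $T$.
\end{lemma}

\begin{proof}
Attach a $2$-handle to $V_b$ along $\gamma$. The result has cyclic fundamental group and its boundary is a sphere. Take a disc in this sphere containing vertices $1,2$ and the edges of $D$. A neighbourhood of its union with $a_1\cup D$ is bounded by a sphere and has fundamental group $\mathbb Z/n$. Hence $\gamma$ is not a meridian, and the complement of this neighbourhood is simply connected. This gives the second assertion. The third follows because a disc on $a_3$ would give such a neighbourhood inside that complement. For the last, note that a disc in $T$ misses some meridian.
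\end{proof}

\begin{lemma}\label{lem:bridge}
Suppose that a position has a Scharlemann face $D$ on $a_1$. Then $a_3$ has a bridge disc disjoint from $D$, and there is no cornerless white disc face.
\end{lemma}

\begin{proof}
As $n_{03}=n_{12}>0$ there is a $03$-edge $f$. So vertices $0$ and $3$ lie in the same complementary region $R_0$ of the graph formed by vertices $1,2$ and the edges of $D$. By Lemma \ref{lem:lens}, $R_0$ is a disc or an annulus.

Choose a bridge disc for $a_3$ which meets $D$ minimally, and suppose that they meet. An outermost subdisc disjoint from $\partial M$ meets $\To$ in an arc $\zeta\subset R_0$. Boundary-compressing $D$ along it gives two discs $D',D''$, disjoint from $D$, whose numbers of corners add up to that of $D$.

The curve $\partial D'$ is null-homologous in $M$ and meets $F$ only along $\zeta$. So the interior of $\zeta$ has algebraic intersection number zero with $F$. It follows that $\zeta$ does not separate vertex $3$ from vertex $0$ in $R_0$: otherwise at least $p$ edges would start in the part containing vertex $3$, while fewer than $p$ would end there, all at vertex $2$. Let $\eta\subset R_0$ be an arc from $3$ to $0$ which misses $D'\cup D''$.

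If $D'$ and $D''$ both have corners, then $D,D',D''$ are non-separating discs in the genus two handlebody $W=V_b\setminus N(a_1)$, and their boundaries cobound a pair of pants. They cut $W$ into two balls. The arc $a_3$ is unknotted in one of these, so there it is parallel to $\eta$. If instead $D'$ has no corners, then it is a compressing disc for $\To$, by minimality. By Lemma \ref{lem:lens}, $\partial D'$ bounds a disc in $T$ containing exactly the vertices $0$ and $3$. So $D'$ cuts off a ball which contains $a_3$ and misses $D$. In both cases $a_3$ has a bridge disc $\varepsilon$ disjoint from $D$.

The boundary of a cornerless white disc face misses $D$ and $f$. It cannot enclose exactly the vertices $0$ and $3$, since no white arc joins them. So it lies outside $R_0$ or is parallel to a boundary component of $R_0$. It can therefore be made disjoint from $\varepsilon$, contrary to Lemma \ref{lem:irr}.
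\end{proof}

For the rest of this section we consider an admissible position with at least three black Scharlemann faces. We choose the labels so that two of them lie on $a_1$, and let $D$ be one of those.

\begin{lemma}\label{lem:structure}
$(1)$ The region $R_0$ is an annulus.\\
$(2)$ Every black Scharlemann face is parallel to $D$ in $V_b\cap M$, and there is no monogon on $a_1$.\\
$(3)$ If $n_{23}>0$, then a trivial face created by a black move is a monogon on $a_3$.
\end{lemma}

\begin{proof}
Since $n_{03}\geq4$, some $03$-edge $f$ does not lie on a monogon. By Lemma \ref{lem:mono}, no bridge disc has its edge isotopic to $f$. If $R_0$ were a disc, the bridge disc of Lemma \ref{lem:bridge} would contradict this. This proves (1). Lemma \ref{lem:lens}, with $\gamma$ near $\partial R_0$, now excludes Scharlemann faces on $a_3$.

Let $D^*$ be any coherent disc on $a_1$ disjoint from $D\cup f$. Then $D\cup D^*$ cuts $W$ either into a ball, or into a solid torus and a product region between $D$ and $D^*$. The arc $a_3$ lies neither in the ball nor in the product region, since it would be parallel there to $f$. So $D^*$ is parallel to $D$ in $V_b\cap M$ and has the same length. This proves (2).

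A face created by a move may be taken disjoint from the old surface. By the previous paragraph it is not a monogon on $a_1$. If it were cornerless, its boundary would enclose exactly the vertices $0$ and $3$, by Lemma \ref{lem:lens}, and so would cross the $23$-edges. This proves (3).
\end{proof}

The edges of the black Scharlemann faces therefore form two parallel \emph{classes}. Let $A\subset T$ be their annular complementary region, which contains vertices $0$ and $3$. Each boundary component of $A$ consists of one edge from each class, an arc of vertex $1$ and an arc of vertex $2$. We call these two arcs \emph{sectors}, and write $1^+,2^+$ for those on one boundary component and $1^-,2^-$ for those on the other. All the $01$-, $23$- and $03$-edges lie in $A$.

Cut $W$ along the Scharlemann faces and let $X$ be the solid torus containing $a_3$. The other black faces lie in the genus two handlebody $H=X\cap M$. The boundary of $X$ is the union of $A$ and an annulus $B$. This annulus consists of two copies of $D$, the \emph{feet}, and of rectangles from $\To$ and the tube of $a_1$. Since $D$ is coherent, each rectangle has one side on each foot. So the rectangles form two strips which cross $B$:
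\begin{equation}\label{eq:strips}
\text{one strip joins $2^+$ to $1^-$, and the other joins $2^-$ to $1^+$.}
\end{equation}

In the next lemma we push the interior of $B$ slightly into $X$, so that $X\cap T=A$ and $X$ misses the tube of $a_1$. Let $H^*$ be the closure of $M\setminus X$. It meets $\partial M$ in the annulus around $a_0\cup a_1\cup a_2$.

\begin{lemma}\label{lem:outside}
$(1)$ No disc properly embedded in $H^*$ has a boundary which crosses the annulus $H^*\cap\partial M$ a non-zero number of times algebraically.\\
$(2)$ There is a mixed black disc or a black monogon.
\end{lemma}

\begin{proof}
(1) Cutting $H^*$ along such a disc gives an irreducible manifold $N$ bounded by a torus. Suppose that $N$ is a solid torus. Then $H^*$ is a handlebody. By Lemma \ref{lem:bridge}, $a_3$ is boundary-parallel in $X$, so $H$ is a collar of its tube with one $1$-handle attached. The core of this handle is an unknotting tunnel, contrary to our assumption.

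So $\partial N$ is incompressible in $N$. The manifold $L\setminus X$ is obtained from $N$ by adding a $1$-handle, and a $2$-handle which runs over it a non-zero number of times algebraically. Hence $H_1(\partial N;\mathbb Q)$ injects into the homology of the region between $\partial N$ and $\partial X$, and $\partial N$ is incompressible in $L\setminus X$. But $L\setminus X$ is a union of two solid tori along an annulus. It follows that $L\setminus X$ is Seifert fibred over a disc with two cone points and that $\partial N$ is boundary-parallel in it. Thus $N$ is Seifert fibred and $L\setminus N$ is a solid torus containing $K$. As $K$ does not lie in a ball, $\partial N$ is incompressible in $M$. This is impossible because $M$ is hyperbolic.

(2) Otherwise $\chi(F\cap H)\leq0$. The surface $F$ meets $\partial X$ in $p$ arcs and some circles, so $\chi(F\cap H^*)\geq\chi(F)+p>0$. Hence $F\cap H^*$ has a disc component. If this missed $\partial M$, it would be a cornerless white face. So it contradicts (1).
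\end{proof}

A $12$-edge in the interior of $A$ is a \emph{chord} if its ends lie on the same boundary component of $A$, and is \emph{long} otherwise. A chord is either parallel to an edge of $\partial A$ or cuts off a disc containing both $0$ and $3$.

\begin{lemma}\label{lem:chord}
If there is a boundary-parallel chord from $1^+$ to $2^+$, then some black move creates a new Scharlemann face parallel to $D$, and alters only edges with an end in $1^-$ or $2^-$.
\end{lemma}

\begin{proof}
Take such a chord adjacent to $\partial A$. The boundary of its black face follows one of the feet through both strips, and comes out at $2^-$ and $1^-$ next to the other edge of $\partial A$ on that foot. A parallel copy of the foot gives the disc $\Delta$, with $\zeta$ parallel to that edge. The arc $\zeta$ forms no bigon, since otherwise the face would already be a Scharlemann face.
\end{proof}

There are at most $p$ Scharlemann faces on $a_1$, so this move can be repeated only finitely often.

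\begin{proposition}\label{prop:separate}
Suppose that two $23$-edges $e_1,e_2$ end in $2^+$, and that their union separates $1^+$ from vertex $0$ in $A$. Then $a_3$ has a bridge disc whose edge lies in $A$ and misses $e_1\cup e_2$.
\end{proposition}

\begin{proof}
Vertex $0$ is joined to vertex $1$, necessarily at $1^-$. So $e_1\cup e_2$ goes round $A$ and cuts off a disc which contains $1^+$ and has no vertex in its interior.

Apply Lemma \ref{lem:chord} as long as possible. This leaves $e_1$ and $e_2$ unchanged. If a black trivial face is present at any stage, it is the required bridge disc, by Lemma \ref{lem:structure}. Otherwise we reach an admissible position in which no edge ends in the interior of $1^+$. By (\ref{eq:strips}), none ends in the interior of $2^-$. By Lemma \ref{lem:outside} there is a mixed black disc.

Now make moves along a bridge disc $\varepsilon$ for $a_3$ which misses the Scharlemann faces. Stop as soon as $\varepsilon$ misses $F$ or a black trivial face appears. These moves take place in $X$, with $\zeta\subset A$, and do not change the endpoints of the edges. When a mixed disc is cut in two, a piece with a corner on $a_3$ is mixed or a monogon, by Lemma \ref{lem:lens}. So until a trivial face appears there is always a mixed black disc. In particular there are always $23$-edges, all ending in $2^+$, and $01$-edges, all ending in $1^-$.

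Call an arc in $A\cap\To$ from vertex $3$ to the $+$ boundary of $A$ \emph{standard} if it is isotopic to $e_1$, the ends being free to slide. Cutting $A\cap\To$ along a $01$-edge gives a pair of pants. So any two arcs from $3$ to the $+$ boundary which miss the same $01$-edge are isotopic in this sense. As each new surface is disjoint from its predecessor, all $23$-edges are standard at every stage, by induction.

When we stop we have a bridge disc for $a_3$, either $\varepsilon$ or a new monogon, whose edge lies in $A$ and misses a standard arc. After an isotopy this edge misses a neighbourhood of the union of $e_1$ and the $+$ boundary. We may take this neighbourhood to contain $e_2$.
\end{proof}

\section{Scharlemann faces of both colours}\label{sec:both}

This section is devoted to the following result.

\begin{proposition}\label{prop:gap}
No admissible position has both $\Psi_b\geq10$ and $\Psi_w\geq10$.
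\end{proposition}

Suppose that there is such a position. By Lemma \ref{lem:count} it has at least eight Scharlemann faces of each colour. Label the vertices so that the black ones lie on $a_1$ and the white ones on $a_2$. The situation is then symmetric under exchanging the colours and the vertices $1,3$. Write $A',B',H'$ for the white counterparts of $A,B,H$. Thus $A'$ contains vertices $0$ and $1$, and has sectors on vertices $2$ and $3$.

A chord of $A$ enclosing vertex $3$ would confine the white Scharlemann edges to a disc. So all chords are boundary-parallel, and every $12$-edge is either long or parallel to an edge of $D$. In the latter case we call it \emph{short}, and from now on a \emph{class} consists of all the short edges parallel to a given one. Enlarge $B$ to contain the discs cut off by the chords. We use the same conventions for $23$-edges and $B'$.

\subsection{Strings}

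A \emph{black string} is an arc of the boundary of a black face which begins with a $23$-edge, ends with a $01$-edge, and in between consists of corners on $a_1$ and $12$-edges. Each $23$-edge begins exactly one black string, and each mixed black disc has at least one string. A string meets $B$ in arcs, separated by long edges, each running from a sector of vertex $2$ to a sector of vertex $1$. Such an arc is a \emph{U-turn} if its ends lie on the same boundary component of $B$. It then cuts off a disc of $B$ whose remaining boundary follows one of the two classes. We say that the U-turn runs \emph{along} this class and \emph{encloses} what lies in the disc. An enclosed arc of a string is itself a U-turn along the same class.

The \emph{crossing number} of a string or a mixed disc is the algebraic number of times that it, or its boundary, crosses $B$. Symmetrically, a \emph{white string} begins with a $12$-edge and ends with a $03$-edge, and we use the same terms for its intersection with $B'$.

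\begin{lemma}\label{lem:strings}
The following statements and their white counterparts hold.\\
$(1)$ A U-turn along one class contains an edge of the other class.\\
$(2)$ Two mixed black discs cannot have crossing numbers of opposite signs.\\
$(3)$ If every string of a mixed black disc meets $B$ in a single U-turn, then pushing these U-turns out of $B$ turns the disc into a bridge disc for $a_3$.
\end{lemma}

\begin{proof}
(1) The boundary of the disc cut off by the U-turn runs coherently along the tube of $a_1$, so it is not null-homologous in $\partial W$. Hence this disc contains exactly one foot, and its boundary is homologous to $\pm\partial D$ in $\partial W$. The curve $\partial D$ uses both classes, and the number of times each class is used is a homological invariant.

(2) By Lemma \ref{lem:lens}, a meridian of $a_3$ and the core of $B$ form a basis of $H_1(H)$. A mixed disc meets them algebraically $j\geq1$ and $k$ times, where $k$ is its crossing number. Two disjoint non-separating discs in $H$ are parallel or cut $H$ into a ball, so $|j_1k_2-j_2k_1|\le1$. This fails if $k_1<0<k_2$.

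(3) The result is a coherent disc on $a_3$ with its edges in $A$. It has length one by Lemma \ref{lem:lens}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gap}}

Let $R$ be the region containing vertex $0$ in the complement of the graph formed by vertices $1,2,3$ and all the Scharlemann edges. We will prove:

\medskip
\noindent\textbf{Claim.} \emph{The arc $a_0$ has a bridge disc whose edge lies in $R$.}
\medskip

By symmetry, so does $a_3$. In the three cases below, $R$ is either a disc, or an annulus with vertices $1$ and $3$ on different boundary components. As $0$ is the only vertex inside $R$, the two edges can be made disjoint. This contradicts Lemma \ref{lem:irr}, so the Claim implies the proposition.

Suppose that the Claim is false. Call a white string \emph{flat} if it meets $B'$ in a single U-turn, and pushing this out of $B'$ gives an arc isotopic in $\To$ into $R$. By Lemma \ref{lem:strings}(3),
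\begin{equation}\label{eq:nonflat}
\text{every mixed white disc has a string which is not flat.}
\end{equation}
Each class of $12$-edges has at least $s_b-2$ members. So by Lemma \ref{lem:count},
\begin{equation}\label{eq:pure}
\text{for each class, some mixed white disc has all its strings beginning in that class.}
\end{equation}
In particular, the strings beginning in a given class are not all flat.

\medskip
\noindent\textbf{Case 1. The white Scharlemann edges all end in one sector of $A$, say $2^+$, and separate $1^+$ from vertex $0$.}

Here $R$ is an annulus. Seen in $A'$, the black Scharlemann edges end in one sector of vertex $2$, and separate the sector of vertex $3$ on the same boundary component from vertex $0$. Apply the white version of Proposition \ref{prop:separate} to the two of them which lie in $\partial R$. This proves the Claim.

\medskip
\noindent\textbf{Case 2. The white Scharlemann edges all end in $2^+$, and do not separate $1^+$ from vertex $0$.}

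Now $R$ is a quadrilateral with vertices $1,2,3,2$. Call the boundary component of $B'$ adjacent to $R$ \emph{inner}. All $03$-edges end on the inner side, and every long $23$-edge joins the outer sector of vertex $3$ to the inner sector of vertex $2$. In the latter sector we meet, in order, the ends of the first class of $12$-edges, of the long $23$-edges, and of the second class.

Consider a white string beginning with a short edge. All of its arcs in $B'$ start on the inner side, and the last arc is the only U-turn. This U-turn turns towards one of the two ends of the inner sector of vertex $2$.

Suppose that for some string beginning in the first class, it turns towards the second class. Then it encloses the ends of that class. So every string beginning in the second class consists of a single U-turn in the same direction, and is flat. Otherwise, for every string beginning in the first class, it turns away from the second class. It cannot then start at a long edge, since it would enclose the first arc of its own string. So all these strings are flat. Both alternatives are impossible.

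\medskip
\noindent\textbf{Case 3. There are white Scharlemann edges ending in each of $2^+$ and $2^-$.}

The two cycles of Scharlemann edges cross at vertex $2$. Name the boundary components of $A'$ by $l$ and $r$. Then $R$ is a square with all four corners at vertex $2$, and with the sectors $1^+,3^r,1^-,3^l$ in the middles of its sides, in this cyclic order. Write $\E_l,\E_r$ for the classes of $12$-edges ending in $2^l,2^r$, and $\E_+,\E_-$ for the classes of $23$-edges ending in $2^+,2^-$. Count crossings of $B'$ from $l$ to $r$ as positive.

Suppose that there is no long $23$-edge. Then each white string meets $B'$ in one arc. A string beginning in $\E_l$ is flat or has crossing number $1$, and a string beginning in $\E_r$ is flat or has crossing number $-1$. By (\ref{eq:nonflat}) and (\ref{eq:pure}) this contradicts Lemma \ref{lem:strings}(2).

So there is a long $23$-edge. It separates $1^+$ from $1^-$ in $R$, and we may suppose that all $01$-edges end in $1^-$. Let $\sigma\in\{l,r\}$ be such that more than two $03$-edges end in $3^\sigma$. At least one such $\sigma$ exists, as $n_{03}\geq16$. These $03$-edges are parallel. Any one of them and any $01$-edge cut off from $R$ a quadrilateral $Q_\sigma$ with vertices $0,1^-,2,3^\sigma$, which contains no long edge of either kind. We assert:
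\begin{itemize}
\item[(a)] A white string which begins in $\E_\sigma$ and whose last edge meets $3^\sigma$ either is flat or contains an edge of $\E_-$.
\item[(b)] A black string which begins in $\E_-$ either contains an edge of $\E_\sigma$, or meets $B$ in a single U-turn and can be pushed out of $B$ to an arc parallel to the $03$-edges at $3^\sigma$.
\end{itemize}
For (a), the first arc of the string to end on side $\sigma$ is a U-turn. If some U-turn of the string on that side runs along $\E_+$, apply Lemma \ref{lem:strings}(1). Otherwise they all run along $\E_-$ and are nested. Take the innermost. Long edges lie outside $Q_\sigma$. So if this U-turn were preceded by a long edge it would enclose the first arc of the string, and if it were followed by one it would enclose the last arc. Hence it is the only arc of the string. The string therefore follows three sides of $Q_\sigma$, and is flat. The proof of (b) is the same with the colours exchanged, since the last edge of every black string meets $1^-$.

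Let $s_b',s_w'$ be the numbers of black and white Scharlemann faces. Each black Scharlemann face has an edge in $\E_\sigma$, and this edge lies on no black string. So at least $|\E_-|-|\E_\sigma|+s_b'$ black strings are of the second kind in (b). No mixed black disc has only strings of this kind, for Lemmas \ref{lem:strings}(3) and \ref{lem:mono} would then give more than two monogons. There are $n_{23}$ black strings in all, and $x_b$ is at most the number of mixed black discs. Therefore
\begin{equation}\label{eq:xb}
x_b\leq n_{23}-|\E_-|+|\E_\sigma|-s_b'.
\end{equation}
We show that, for a suitable choice of $\sigma$,
\begin{equation}\label{eq:xw}
x_w\leq n_{12}-|\E_\sigma|+|\E_-|-s_w'+2.
\end{equation}

Suppose first that at most two $03$-edges end in the other sector of vertex $3$. Then (a) applies to all but two of the strings beginning in $\E_\sigma$. So at least $|\E_\sigma|-2-|\E_-|+s_w'$ white strings are flat, and (\ref{eq:xw}) follows from (\ref{eq:nonflat}).

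Otherwise both choices of $\sigma$ are available. The long $23$-edges lie outside $Q_l\cup Q_r$, where an edge from $3^l$ to $2^r$ would cross one from $3^r$ to $2^l$. So we may suppose that they all join $3^l$ to $2^r$, and we take $\sigma=l$. A string beginning in $\E_r$ is then flat or has negative crossing number. By (\ref{eq:nonflat}), (\ref{eq:pure}) and Lemma \ref{lem:strings}(2), no mixed white disc has positive crossing number. Hence every mixed white disc has a string which is not flat and does not have crossing number $1$.

Consider a string which begins in $\E_l$ and whose last edge meets $3^r$. If it meets $B'$ in a single arc, its crossing number is $1$. If not, its last arc is a U-turn on side $r$ which starts at a long edge. This U-turn cannot run along $\E_-$, for it would enclose the ends of $\E_r$ and make all the strings beginning there flat. So it runs along $\E_+$ and contains an edge of $\E_-$. Together with (a), this shows that at least $|\E_l|-|\E_-|+s_w'$ white strings are flat or have crossing number $1$. Again (\ref{eq:xw}) follows.

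Adding (\ref{eq:xb}) and (\ref{eq:xw}), and using (\ref{eq:sum}), we obtain
$$c\leq (s_b-s_b')+(s_w-s_w')+2\leq4.$$
This contradiction proves the Claim, and with it Proposition \ref{prop:gap}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By (\ref{eq:sum}) and Proposition \ref{prop:gap}, in an admissible position one of $\Psi_b,\Psi_w$ is less than $10$ and the other is greater than $90$. A move changes them by at most $4$. So along a sequence of admissible positions related by moves, the same one stays large.

Start with a clean position, and name the colours so that $\Psi_b>90$. Make white moves along a bridge disc until a trivial face first appears. The resulting position has $\Psi_b>86$ and no black trivial face, so it has black Scharlemann faces. By Lemma \ref{lem:bridge} it has no cornerless disc face. It is therefore admissible, with one or two white monogons. Choose the labels so that the black Scharlemann faces lie on $a_1$, and so that there is a monogon on $a_2$ whose edge $\beta$ ends in $2^+$.

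Next apply Lemma \ref{lem:chord} as long as possible. This leaves the monogon unchanged, so by Lemma \ref{lem:irr} no black trivial face appears. We reach an admissible position with $\Psi_b>90$ and with no boundary-parallel chord from $1^+$ to $2^+$. By Lemma \ref{lem:mono}, the number $m$ of edges parallel to $\beta$, including $\beta$ itself, is at most two. By Proposition \ref{prop:separate} and Lemma \ref{lem:irr},
\begin{equation}\label{eq:nosep}
\text{if a $23$-edge $e$ ends in $2^+$, then $\beta\cup e$ does not separate $1^+$ from $0$ in $A$.}
\end{equation}
Let $Y$ be the region containing vertex $0$ when $A$ is cut along vertex $3$ and the $23$-edges. It is an annulus if $n_{23}=m$, and a disc otherwise.

\begin{lemma}\label{lem:few}
At most $m$ of the $01$-edges end in $1^-$, and $1^+$ lies in the boundary of $Y$.
\end{lemma}

\begin{proof}
Suppose that some $01$-edge ends in $1^-$. Then no chord from $1^+$ to $2^+$ encloses vertex $0$, so there are no such chords at all. By (\ref{eq:nosep}), every $23$-edge ending in $2^+$ is parallel to $\beta$. Follow the boundary of the black face of the given $01$-edge, starting from $1^-$. By (\ref{eq:strips}) it crosses a strip to $2^+$. From there it either returns to $1^-$ along a long edge and repeats this step, or continues along an edge parallel to $\beta$. The second alternative eventually occurs, and different $01$-edges lead to different edges parallel to $\beta$. This proves the first assertion.

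If $Y$ did not meet $1^+$, all the $01$-edges would end in $1^-$. Then $n_{23}=n_{01}\leq m$, so $Y$ would be an annulus, and would meet $1^+$ after all.
\end{proof}

The $m$ edges parallel to $\beta$ form a band with two sides. Starting from either side, number the ends of the other edges successively around vertex $2$, and also around vertex $3$. Since the edges of the band lie on monogons, the corners on $a_2$ join ends with equal numbers.

\begin{lemma}\label{lem:exit}
For one of the two sides, let $\E$ be the set of black Scharlemann edges in the class met first around vertex $2$. Then the corners on $a_2$ join the edges of $\E$ to members of a family of parallel $03$-edges which adjoins that side of the band at vertex $3$.
\end{lemma}

\begin{proof}
Suppose first that all the $23$-edges ending in $2^+$ are parallel to $\beta$. For $i=1,2$, let $t_i$ be the number of the last Scharlemann edge in the class met first from side $i$. All the edges counted so far are $12$-edges, so $t_1+t_2\leq n_{12}$. The $03$-edges lie in $Y$, which meets vertex $3$ only next to the two sides of the band. So they form two parallel families, possibly empty, adjoining these two sides. Their sizes satisfy $u_1+u_2=n_{03}=n_{12}$. Thus $t_i\leq u_i$ for some $i$, as required.

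Otherwise the $23$-edges ending in $2^+$ form two parallel families, whose union goes round $A$. By Lemma \ref{lem:few}, $Y$ is the disc between them which meets $1^+$. Count from the side of the band which faces $Y$. At vertex $3$ the first $n_{03}$ ends belong to parallel $03$-edges. At vertex $2$ we meet only $12$-edges up to the end of the first class, and there are at most $n_{12}=n_{03}$ of these.
\end{proof}

\begin{lemma}\label{lem:second}
The arc $a_0$ has a bridge disc, disjoint from the monogon of $\beta$, whose edge $\beta_0$ lies in $A$ and ends in $1^+$.
\end{lemma}

\begin{proof}
Call a $01$-edge \emph{exceptional} if it ends in $1^-$ or if $Y$ is an annulus. There are at most two exceptional edges. Since $|\E|\geq s_b$, Lemma \ref{lem:count} gives more than $90$ mixed white discs with all their $12$-edges in $\E$. Choose one, $G$, with no exceptional edge.

By Lemma \ref{lem:exit}, each corner of $G$ on $a_2$ is preceded by an edge of $\E$ and followed by an edge of the given family. Slide these corners along the tube towards the monogon and across it, nearest first. This turns $G$ into a coherent disc $G'$ on $a_0$ which misses the monogon. Its new edges follow $\E$, then $\beta$, then the family of $03$-edges. They are parallel to one another and isotopic to an arc in $Y$ from $1^+$ to vertex $0$. If $G'$ has any other edge, then $Y$ is a disc and this edge also runs in $Y$ from $1^+$ to vertex $0$. So all the edges of $G'$ are homotopic in $T$, and they lie in a disc. By Lemma \ref{lem:lens}, $G'$ has length one.
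\end{proof}

We can now finish the proof. Let $\gamma\subset T$ be the curve through vertices $1$ and $2$ formed by the two edges on the $+$ boundary of $A$. The disjoint arcs $\beta_0$ and $\beta$ leave $\gamma$ on the same side. So they are spanning arcs of an annulus in $A$ bounded by $\gamma$ and a parallel curve through vertices $0$ and $3$. Push the interior of this annulus into $V_w$. Using the two bridge discs, we can arrange that it contains $a_0$ and $a_2$.

These arcs divide the annulus into two rectangles. Each has one side parallel to a class of edges of $D$, and the opposite side in $A$. Attach to each edge of $D$ a parallel copy of the corresponding rectangle, the copies being disjoint. The result is a disc properly embedded in $H^*$. Its boundary runs along $a_0\cup a_1\cup a_2$ once for each corner of $D$, always in the same direction. This contradicts Lemma \ref{lem:outside}(1). So $K$ has tunnel number one. \qed

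\section{Lens space surgeries and free symmetries}\label{sec:app}

We use the following two results.

\begin{theorem}[Greene \cite{Gr}]\label{thm:greene}
If surgery with positive integer slope $p$ on a hyperbolic knot of genus $g$ in $S^3$ gives a lens space, then $2g-1\leq p-2\sqrt{(4p+1)/5}$.
\end{theorem}

\begin{theorem}[Li--Moriah--Pinsky {\cite[Theorem 7]{LMP}}]\label{thm:lmp}
A tunnel number one knot in $S^3$ or $S^1\times S^2$ which has irreducible exterior and a lens space surgery is doubly primitive.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:S3}]
Non-hyperbolic knots with lens space surgeries are doubly primitive \cite{Mo,BL,Be}, so assume that $K$ is hyperbolic. The slope is an integer $p$ by the cyclic surgery theorem \cite{CGLS}, and after a reflection $p>0$. A minimal genus Seifert surface $F$ for $K$ is a rational Seifert surface of degree $p$ for the dual knot, and $-\chi(F)<p$ by Theorem \ref{thm:greene}. The two knots have the same exterior, so $K$ has tunnel number one by Theorem \ref{thm:main}. Now apply Theorem \ref{thm:lmp}. The last assertion follows because the dual of a longitudinally jointly primitive knot is a $(1,2)$-knot \cite{BHL}.
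\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S1S2}]
A hyperbolic knot in $S^1\times S^2$ with a lens space surgery is isotopic to a closed braid transverse to the spheres \cite[\S1]{BBL}. If the braid has $w$ strands, a sphere meets the exterior in a planar surface $F$ with $-\chi(F)=w-2$. This is a rational Seifert surface of degree at least $w$ for the dual knot. Theorems \ref{thm:main} and \ref{thm:lmp} apply.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
The quotient is a primitive hyperbolic knot in a lens space of order $p$, as in \cite{BBCW}. Its exterior $M$ has $H_1(M)\cong\mathbb Z$, and the meridian represents $p$ times a generator. The generator of $H^1(M)$ pulls back to $p$ times the generator for the exterior of $K$. Since the Thurston norm is multiplicative under finite covers \cite{Ga1}, its norm is $2g-1<p$. So Theorem \ref{thm:main} gives a genus two Heegaard splitting of $M$. The associated hyperelliptic involution acts by $-1$ on $H_1(\partial M)$ and lifts to the $p$-fold cyclic cover. Hence $K$ is invertible and, being hyperbolic, strongly invertible.
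\end{proof}

\end{document}
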